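\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Inverse roughening in the random-phase sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a two-dimensional surface on a disordered substrate becomes rougher, by an unbounded factor, when it is cooled. For the random-phase sine-Gordon model in a box of side $L$, with inverse temperature $\beta$ and pinning strength $g\le\infty$, the mean square width is at least $c\log L\cdot\log\min(\beta,g,L)$ once the minimum is large. The bound holds at fixed positive temperature as $L\to\infty$, and it disproves the prediction of the Gaussian variational method that the coefficient of $\log L$ freezes in the glass phase. The proof uses a uniform spanning tree to locate Fourier weight of the ground state energy on local modes, and shows that this weight survives heating.
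\end{abstract}

\maketitle

\section{Introduction and results}

This paper concerns the low temperature phase of the two-dimensional random-phase sine-Gordon model, which describes a crystal surface on a disordered substrate. At temperatures $\beta^{-1}$ above a critical value, the mean square width of the surface in a box of side $L$ is expected to be proportional to $\beta^{-1}\log L$. For lower temperatures there are two predictions. The renormalization group analysis of Cardy and Ostlund \cite{CO} and of Toner and DiVincenzo \cite{TD} gives a ``super-rough'' phase, with mean square width of order $\log^2L$. The Gaussian variational method with broken replica symmetry, used by Korshunov \cite{Ko} and by Giamarchi and Le Doussal \cite{GL}, gives order $\log L$, with a coefficient that stays at its critical value down to zero temperature. Some early simulations supported the second prediction \cite{CS}, and later ones the first \cite{PRLSW}.

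A consequence of the first prediction, emphasized by Dembin, Elboim, Hadas and Peled \cite{DEHP} (see also \cite[Section 7]{DHP}), is that cooling should \emph{increase} the fluctuations. We prove this, and we rule out the second prediction. The closest earlier result that we know is due to Garban and Sep\'ulveda \cite{GS}, who proved a lower bound of order $\beta^{-1}\log L$ at high temperature. The statistical tilt symmetry \cite{SVBO} gives a bound of that order at all temperatures, but its coefficient tends to zero on cooling. Power law upper bounds for ground states are proved in \cite{DEHP}.

\medskip

We now define the model. Let $\Lambda=\{1,\dots,L\}^2$, with nearest-neighbour edges and free boundary conditions. Put $o=(1,1)$ and $\Lambda^\circ=\Lambda\setminus\{o\}$, and extend functions on $\Lambda^\circ$ by zero at $o$. Let
\[
H(\phi)=\frac12\sum_{x\sim y}(\phi_x-\phi_y)^2=\frac12\,\phi\cdot A\phi ,
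\]
where the sum is over edges and $A$ is the graph Laplacian with the row and column of $o$ removed. Throughout, $c$ and $C$ denote positive absolute constants.

\begin{defn}
Let $a$ be uniform on the torus $(\R/\Z)^{\Lambda^\circ}$, with expectation $\E$. Given $a$, the random-phase sine-Gordon model with parameters $\beta,g\in(0,\infty)$ is the probability measure on $\R^{\Lambda^\circ}$ with density proportional to
\[
\exp\Big(-\beta H(\phi)+\beta g\sum_{x\in\Lambda^\circ}\cos 2\pi(\phi_x-a_x)\Big).
\]
For $g=\infty$ it is the measure on $a+\Z^{\Lambda^\circ}$ with weights proportional to $e^{-\beta H(\phi)}$, known as the discrete Gaussian model on a disordered substrate. We write $\langle\cdot\rangle$ for the expectation given $a$, and $\bar\phi$ for the average of $\phi$ over $\Lambda$. The mean square width is
\[
W_L(\beta,g)=L^{-2}\sum_{x\in\Lambda}\E\big\langle(\phi_x-\bar\phi)^2\big\rangle .
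\]
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:main}
There are absolute constants $c,\lambda_0>0$ such that, whenever $\lambda:=\min(\beta,g,L)\ge\lambda_0$,
\[
W_L(\beta,g)\ \ge\ c\,\log\lambda\,\log L .
\]
\end{thm}

The proof is in Section \ref{sec:sum}. For large fixed $\beta$ the theorem gives $\liminf_{L}W_L(\beta,\infty)/\log L\ge c\log\beta$, so the coefficient does not freeze. It also gives $W_L/\log L\to\infty$ whenever $\beta$ and $g$ tend to infinity with $L$, however slowly, and $W_L\ge c\varepsilon\log^2L$ for large $L$ if $\beta,g\ge L^\varepsilon$ with $0<\varepsilon\le1$. We do not prove the predicted order $\log^2L$ at fixed $\beta$, which remains open.

In Section \ref{sec:high} we deduce the following complementary bound from \cite{GS}.

\begin{prop}\label{prop:high}
There is $\beta_0>0$ such that $W_L(\beta,\infty)\le C\beta^{-1}\log L$ for all $\beta<\beta_0$ and $L\ge2$.
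\end{prop}

\begin{cor}
Fix $\beta_1<\beta_0$. Then
\[
\lim_{\beta\to\infty}\ \liminf_{L\to\infty}\ \frac{W_L(\beta,\infty)}{W_L(\beta_1,\infty)}=\infty .
\]
\end{cor}

The difficulty in Theorem \ref{thm:main} is that $L$ may be arbitrarily large compared with $\beta$. On such scales the Gibbs state is not expected to resemble the ground state in the same disorder. We therefore compare free energies instead of surfaces.

Let $\nu$ be the measure on $\R$ proportional to $e^{\beta g\cos2\pi t}\,dt$ with mass one per period, or counting measure on $\Z$ if $g=\infty$. The free energy and the ground state energy are
\[
F(a)=-\frac1\beta\log\int e^{-\beta H(a+t)}\prod_{x\in\Lambda^\circ}\nu(dt_x),
\qquad
F_*(a)=\min_{m\in\Z^{\Lambda^\circ}}H(a+m).
\]
Both are functions on the torus. The derivative of $F$ in a direction $\psi$ is a linear statistic of the surface:
\begin{equation}\label{eq:der}
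\partial_\psi F=A\psi\cdot\langle\phi\rangle .
\end{equation}
Its second moment is a sum of nonnegative terms over Fourier modes, of which we keep only the following.

\begin{defn}
For a square $Q=z+[-R,R]^2\subset\Lambda^\circ$, let $\cN_Q$ be the set of $n\in\Z^{\Lambda^\circ}$ that are supported in $Q$, satisfy $\sum_yn_y=0$, and have $|d(n)|\le R$. Here $d(n)=\sum_yn_yy_1$, and $y_1$ is the first coordinate of $y$. For a function $G$ on the torus with Fourier coefficients $\widehat G(n)$, put
\[
\sigma_Q(G)=\sum_{n\in\cN_Q}d(n)^2\,|\widehat G(n)|^2 .
\]
\end{defn}

Each $\sigma_Q(F)$ contributes to the width on every scale larger than $R$. It is a finite-size version of the variance of the random force, coupled to the tilt of the surface, that appears in \cite{CO}. Theorem \ref{thm:main} follows from the next two results, which are proved in Sections \ref{sec:local} and \ref{sec:compare}.

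\begin{thm}\label{thm:local}
There is $R_0$ such that, if $R_0\le R\le L/20$ and $z\in[L/4,3L/4]^2$, then $Q=z+[-R,R]^2$ satisfies
\[
\sigma_Q(F_*)\ge cR^2\log R .
\]
\end{thm}

\begin{thm}\label{thm:compare}
If $\lambda=\min(\beta,g,L)$ is large enough, then $\Var(F-F_*)\le CL^2\lambda^{-1/100}$.
\end{thm}

Both proofs use a measure-preserving change of variables that turns the disorder into a uniform spanning tree with independent uniform labels. The geometry behind it is known: Voronoi cells of cut lattices are described in \cite{BHN}, and tilings indexed by spanning trees in \cite{ABKS,BBY}. Bounding a variance from below by the contributions of disjoint boxes is an idea of Aizenman and Wehr \cite{AW}.

\subsection{Outline}
Section \ref{sec:tree} describes the ground state by a spanning tree and collects the estimates on that tree. In Section \ref{sec:local} we follow the tree while the disorder moves along a line, and prove Theorem \ref{thm:local}. Section \ref{sec:compare} proves Theorem \ref{thm:compare} by a convexity argument, and Section \ref{sec:sum} proves Theorem \ref{thm:main}. Section \ref{sec:high} treats high temperature.

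\section{Spanning tree representation of the ground state}\label{sec:tree}

Let $\Gamma$ be a connected induced subgraph of $\Lambda$ whose bounded faces are unit squares. For an oriented edge $e=(x,y)$, put $\nabla_e\psi=\psi_x-\psi_y$, and let $e^+$ and $e^-$ be the faces to its left and right. A flow is an antisymmetric function $f$ on oriented edges, and $\dv f(x)=\sum_yf(x,y)$.

A spanning tree $T$ of $\Gamma$ has a dual tree, which we root at the outer face. For a bounded face $p$, let $e_p$ be the edge crossed by the dual tree on going from $p$ to its parent, oriented so that $e_p^+=p$. The edges $e_p$ are exactly the edges outside $T$, each oriented counterclockwise along the cycle that it closes with $T$.

\begin{defn}
A \emph{$T$-flow} is a flow with $|f|\le\frac12$ on $T$ and $f(e_p)=\frac12$ for every bounded face $p$. In a \emph{random tree flow} $(T,f)$, the tree $T$ is uniform and, given $T$, the values of $f$ on $T$ are independent and uniform on $[-\frac12,\frac12]$. We write
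\[
X_\Gamma(\psi)=\sum_ef(e)\nabla_e\psi ,
\]
with one term for each unoriented edge of $\Gamma$.
\end{defn}

\begin{lem}\label{lem:tile}
Take $\Gamma=\Lambda$, and let $P_T\subset\R^{\Lambda^\circ}$ be the set of divergences of $T$-flows. The parallelepipeds $P_T+Am$, where $T$ is a spanning tree and $m\in\Z^{\Lambda^\circ}$, tile $\R^{\Lambda^\circ}$. Hence for almost every $a$ there is a unique pair $(T,f)$ with
\[
\phi^*:=A^{-1}\dv f\in a+\Z^{\Lambda^\circ}.
\]
This pair is a random tree flow, $F_*(a)=H(\phi^*)$, and $\partial_\psi F_*=X_\Lambda(\psi)$.
\end{lem}

\begin{proof}
If $|f|\le\frac12$ and $A\phi=\dv f$, then for integer $m$
\begin{equation}\label{eq:excess}
H(\phi+m)-H(\phi)=\sum_e\Big(\tfrac12(\nabla_em)^2+f(e)\nabla_em\Big)\ge0 .
\end{equation}
So each $P_T$ lies in the Voronoi cell $K=\{A\phi:H(\phi)=F_*(\phi)\}$. The translates of $K$ by $A\Z^{\Lambda^\circ}$ tile space, so $K$ has volume $\det A$, which is the number of spanning trees. Each $P_T$ has volume one, because the map from $f|_T$ to $\dv f$ is triangular with diagonal entries $\pm1$.

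It remains to check that the $P_T$ have disjoint interiors. Suppose that a $T$-flow $f$ and a $T'$-flow $f'$ have the same divergence. Then $f(e)-f'(e)=w(e^+)-w(e^-)$ for a function $w$ on faces that vanishes on the outer face. Taking $e=e_p$ for the tree $T$ shows that $w(p)$ is at least the value of $w$ at the parent of $p$. So $w\ge0$, and by symmetry $w\le0$. Thus $f=f'$. For a point interior to both tiles this gives $T=\{e:|f(e)|<\frac12\}=T'$. The other assertions follow from the tiling.
\end{proof}

\begin{lem}\label{lem:moments}
For a random tree flow, $\E X_\Gamma(\psi)=0$ for every $\psi$. Moreover:
\begin{enumerate}
\item[(a)] If $\Gamma$ contains $N$ disjoint squares of $(r+1)\times(r+1)$ vertices, with $r\ge8$, then $\E X_\Gamma(y_1)^2\ge cNr^2\log r$.
\item[(b)] If $|\nabla\psi|\le1$ and $\psi$ is supported in a square of side $4R\ge8$ that does not meet the boundary of $\Lambda$, then $\E X_\Lambda(\psi)^2\le CR^2\log R$.
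\end{enumerate}
\end{lem}

\begin{proof}
We have $X_\Gamma(\psi)=\frac12Z+\sum_{e\in T}f(e)\nabla_e\psi$, where $Z=\sum_p\nabla_{e_p}\psi$. Given $T$, the second sum has mean zero and variance at most $\frac1{12}\|\nabla\psi\|_2^2$.

Give the dual edge from $e^+$ to $e^-$ the weight $\exp(s\nabla_e\psi)$, and let $B_s$ be the resulting directed Laplacian, indexed by bounded faces. The directed matrix-tree theorem gives $\E e^{sZ}=\det B_s/\det B_0$. Since $\nabla\psi$ sums to zero around every face, $B_0'=-\Omega$, where $\Omega$ is the antisymmetric form
\[
\Omega(w,w')=\sum_{e\text{ oriented}}\nabla_e\psi\;w(e^+)\,w'(e^-).
\]
Here functions on faces vanish on the outer face. Therefore $\E Z=-\tr(B_0^{-1}\Omega)=0$, and
\[
\E Z^2=\tr(B_0^{-1}B_0'')+J,\qquad J=-\tr\big((B_0^{-1}\Omega)^2\big)=\sum_{i,j}\Omega(w_i,w_j)^2,
\]
for any orthonormal basis $(w_i)$ of the Dirichlet form $B_0$. The first trace is the sum of the $(\nabla_e\psi)^2$, each multiplied by the effective resistance across the dual edge, which lies in $[0,1]$. Hence
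\[
\tfrac14J\le\E X_\Gamma(\psi)^2\le\tfrac14J+\tfrac13\|\nabla\psi\|_2^2 .
\]

(a) For $\psi=y_1$ we have $\Omega(w,w')=\sum_pw(p)\big(w'(p+(0,1))-w'(p-(0,1))\big)$. On the $r\times r$ faces of one of the squares, put
\[
w_{jk}(p)=\frac2{r+1}\sin(\alpha_jp_1)\sin(\alpha_kp_2),\qquad\alpha_k=\frac{\pi k}{r+1},
\]
and extend by zero. These functions, taken over all $N$ squares, are orthogonal for $B_0$, and $w_{jk}$ has energy at most $\alpha_j^2+\alpha_k^2$. Using $\sum_{i=1}^r\sin(\alpha_ki)=\cot(\alpha_k/2)$ for odd $k$, we find
\[
\Omega(w_{jk},w_{j,k+1})=\frac{2\sin\alpha_{k+1}}{r+1}\Big(\cot\frac{\alpha_{2k+1}}2-\cot\frac{\alpha_1}2\Big).
\]
For $1\le j\le k\le r/4$ this has modulus at least $ck/r$. After normalizing, $J\ge cN\sum_{j\le k\le r/4}r^2/k^2\ge cNr^2\log r$.

(b) Let $p_0$ be a face in the square. Since $\nabla\psi$ sums to zero around faces,
\[
\Omega(w,w')=\sum_{e\text{ oriented}}\nabla_e\psi\,\big(w(e^+)-w(p_0)\big)\big(w'(e^-)-w'(e^+)\big).
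\]
Bessel's inequality in $w'$ gives $J\le2\sum_{e\text{ oriented}}(\nabla_e\psi)^2\sum_i(w_i(e^+)-w_i(p_0))^2$. The inner sum is the effective resistance between $e^+$ and $p_0$, which is at most $C\log R$.
\end{proof}

From now on $(T,f)$ is the random tree flow on $\Lambda$ given by Lemma \ref{lem:tile}. For $e\in T$, let $D_e$ be the component of $T-e$ that does not contain $o$. The \emph{cut} of $e$ is the set of edges between $D_e$ and its complement, and $N_e$ is its size. Put $N_e=0$ for $e\notin T$. The cut of $e$ is dual to the cycle that the dual of $e$ closes with the dual tree.

\begin{defn}
Fix an integer $M$. A \emph{pocket} is a maximal member of $\{D_e:e\in T,\ |D_e|\le M\}$. For $S\subset\Lambda^\circ$, let $E(S)$ be the set of edges with both ends in $S$, and let $\cG_S$ be the $\sigma$-field generated by $T$ and $f$ outside $E(S)$.
\end{defn}

Pockets are disjoint. A set $S\subset\Lambda^\circ$ has the form $D_e$ exactly when a single edge of $T$ leaves it. Hence whether $S$ is a pocket depends only on the edges of $T$ within distance $M$ of $S$.

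\begin{lem}\label{lem:cond}
The event that $S$ is a pocket belongs to $\cG_S$. On this event, the family of all pockets is determined by $\cG_S$, and conditionally on $\cG_S$ the restriction of $(T,f)$ to $E(S)$ is a random tree flow on $S$.
\end{lem}

\begin{proof}
Suppose that a single edge of $T$ leaves $S$. Then $S$ and $\Lambda\setminus S$ are connected and $o\notin S$, so the bounded faces of $S$ are unit squares. We may replace $T\cap E(S)$ by any other spanning tree of $S$. This does not change the sets $D_e$ with $e\notin E(S)$, and the other sets $D_e$ are proper subsets of $S$.

For $e\notin T\cup E(S)$, the replacement changes the region enclosed by the cycle of $e$ only by bounded faces of $S$. No such face is adjacent to $e$, so $f(e)$ is unchanged. For $e\in E(S)\setminus T$, the cycle of $e$ lies in $S$. The lemma follows.
\end{proof}

We use Wilson's algorithm and the stochastic monotonicity of wired spanning trees \cite[Chapters 4 and 10]{LP}, the Beurling estimate \cite[Section 6.8]{LL}, and the following three results.
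\begin{enumerate}
\item[(U1)] In the uniform spanning tree of $\Z^2$, the path between two given neighbours has length at least $k$ with probability at most $k^{-3/5+o(1)}$ \cite{BCK}.
\item[(U2)] Run two independent simple random walks from the origin until they leave the ball of radius $\rho$. The probability that the first, after time zero, avoids the loop-erasure of the second is $\rho^{-3/4+o(1)}$ \cite{Ma}.
\item[(U3)] The loop-erasure of a walk stopped on leaving a square of side at most $L$ has length at least $k$ with probability at most $C\exp(-ck/L^{1.26})$. This is \cite[Theorem 1.1]{BM} combined with the growth exponent $5/4$ of \cite{Ke}.
\end{enumerate}

\begin{lem}\label{lem:tails}
Let $e$ be an edge at distance $\rho$ from the boundary of $\Lambda$.
\begin{enumerate}
\item[(a)] If $\rho\ge L/8$, then $\PP(N_e\ge k)\le Ck^{-0.55}$ for all $k\ge1$.
\item[(b)] If $\rho\ge M$, then both ends of $e$ lie in the same pocket with probability at least $1-CM^{-1/20}$.
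\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\rho$, $k$ and $M$ are large. The dual tree is the wired uniform spanning tree of a square of faces. If $e\in T$, then $N_e-1$ is the length of its path from $e^+$ to $e^-$.

Let $U$ be the wired uniform spanning tree of the dual ball of radius $\rho/2$ around $e^+$, viewed as a set of lattice edges. It is stochastically dominated both by the dual tree and by the uniform spanning tree of the whole dual lattice. By Wilson's algorithm and (U2), $U$ contains a lattice path from $e^+$ to $e^-$ except with probability $C\rho^{-0.7}$. Under monotone couplings, such a path is also the path in either larger tree. So (U1) gives
\begin{equation}\label{eq:tail}
\PP(N_e\ge k)\le Ck^{-0.55}+C\rho^{-0.7}.
\end{equation}
This proves (a) for $k\le L^{1.27}$. For larger $k$, apply (U3) to the branches from $e^+$ and $e^-$ to the outer face, whose union contains the path.

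For (b), write $e=(x,y)$. By Wilson's algorithm and the Beurling estimate, the branch of $T$ from $y$ to $o$ joins the branch from $x$ within distance $M^{1/10}$ of $x$, except with probability $CM^{-1/20}$. By \eqref{eq:tail}, except with probability $CM^{0.2-0.275}$, every edge $e'$ within distance $M^{1/10}+1$ of $x$ has $N_{e'}\le\sqrt M$. For such an edge $e'\in T$, the set $D_{e'}$ is the interior of a dual lattice cycle of length $N_{e'}$, so $|D_{e'}|\le M$. When both events hold, $x$ and $y$ lie in a common set of this kind, and so in a common pocket.
\end{proof}

\section{Locality: proof of Theorem \ref{thm:local}}\label{sec:local}

We construct a random variable $Y$ that is strongly correlated with a derivative of $F_*$, and that hardly changes when all the disorder outside $Q$ is resampled. The resampling is carried out by moving along a straight line in the torus.

Fix $\xi\in\R^{\Lambda^\circ}$. For almost every $a$, the segment $A(a+t\xi)$, $0\le t\le1$, meets the boundaries of the tiles finitely often, transversally, and only in relative interiors of facets. Between these times $T$ is constant. For $e\in T$ oriented out of $D_e$, the value $f(e)$ then moves with velocity
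\[
v_e=A\xi\cdot\mathbf 1_{D_e}.
\]
Put $v_e=0$ for $e\notin T$. At a crossing time exactly one edge $e\in T$, suitably oriented, has reached $f(e)=\frac12$. We call this a \emph{pivot of $e$ at the face $p=e^+$}.

\begin{lem}\label{lem:pivot}
At a pivot of $e$ at $p$, let $e'$ be the other edge of the cut of $e$ that borders $p$. The tree becomes $T-e+e'$. If all edges of the cut carry $\frac12$ in the same direction across the cut, then $f$ is negated on the cut. Otherwise $f$ is unchanged. When the segment is traversed backwards, the corresponding pivot is at the same face $p$. The expected number of pivots of a given edge $e$ is $\E|v_e|$.
\end{lem}

\begin{proof}
Suppose first that $e^-$ is not a descendant of $p$ in the dual tree. Then $e'=e_p$, and the flows on $e$ and $e'$ cross the cut in opposite directions. In the dual tree of $T'=T-e+e'$, the parent edge of $p$ is $e$ and all other parent edges are as before. So $f$ is a $T'$-flow.

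Suppose next that $e^-$ is a descendant of $p$, along the dual path $e^-=p_0,p_1,\dots,p_k=p$. The cut consists of $e,e_{p_0},\dots,e_{p_{k-1}}=e'$, and these all carry $\frac12$ in the same direction. Negating $f$ on them changes $\dv f$ by $\pm A\mathbf 1_{D_e}$, so it does not change the point of the torus. In the dual tree of $T'$, the parent of $p_0$ is $p$, the parent of $p_i$ is $p_{i-1}$ for $0<i<k$, and all other parents are as before. So the new flow is a $T'$-flow.

In both cases $e'$, oriented with $p$ on its left, carries $\frac12$. The crossing point therefore lies on a facet of a translate of $P_{T'}$. As tiles have disjoint interiors, this is the tile that the segment enters, and the backward pivot is at $p$.

Finally, fix $T\ni e$. In unit time the facet of $P_T$ through which $e$ pivots sweeps out volume $|v_e|$. Summing over $T$ and dividing by $\det A$ gives the expected number of pivots.
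\end{proof}

Let $Q'=z+[-R/2,R/2]^2$ and $M=\lfloor R^{1/160}\rfloor$, with $R$ large. Let $\cP$ be the family of pockets contained in $Q'$, and define
\[
Y=\sum_{S\in\cP}X_S,\qquad X_S=\sum_{e\in E(S)}f(e)\nabla_ey_1 .
\]
By Lemmas \ref{lem:moments} and \ref{lem:cond},
\begin{equation}\label{eq:centred}
\E[X_S\mid\cG_S]=0\quad\text{on the event }\{S\in\cP\}.
\end{equation}

\begin{lem}\label{lem:stable}
Let $\mathcal E$ be the set of edges within distance $R/8$ of $Q'$. If $A\xi=0$ on $Q'$, then
\[
\E|Y(a+\xi)-Y(a)|^2\le CM^4\sum_{e\in\mathcal E}\E|v_e| .
\]
\end{lem}

\begin{proof}
Say that a pivot is \emph{near} a set $S\subset Q'$ if it is at a bounded face within distance $M+2$ of $S$. Let $\tau_S$ be the time of the first such pivot, or $\infty$ if there is none.

Other pivots do not change whether $S$ is a pocket. If $S$ is a pocket, they do not change $(T,f)$ on $E(S)$ either, since their cuts avoid $E(S)$. Moreover the tree edges in $E(S)$ have velocity zero, because $A\xi=0$ on $S$. So a set with $\tau_S=\infty$ contributes equally to $Y(a)$ and $Y(a+\xi)$. Therefore $Y(a+\xi)-Y(a)=\widetilde V-V$, where
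\[
V=\sum_{S\in\cP}X_S\mathbf 1_{\{\tau_S\le1\}}
\]
is evaluated at time zero, and $\widetilde V$ is the same quantity for the backward segment. Since $a+\xi$ is uniform, it suffices to bound $\E V^2$.

We claim that on $\{S\in\cP\}$, the times and faces of the pivots up to and including time $\tau_S$ are determined by $\cG_S$. Indeed, for tree edges $e\notin E(S)$, the sets $D_e$, their cuts and the velocities are determined by $T$ outside $E(S)$. By Lemma \ref{lem:pivot}, a pivot that is not near $S$ updates $(T,f)$ outside $E(S)$ using only data outside $E(S)$. The claim follows by induction over the pivots.

Hence, for $S'\ne S$, the random variable $X_{S'}\mathbf 1\{S,S'\in\cP,\ \tau_{S'}\le\tau_S\le1\}$ is $\cG_S$-measurable. The same holds with $\tau_{S'}<\tau_S$ in place of $\tau_{S'}\le\tau_S$. By \eqref{eq:centred}, all off-diagonal terms of $\E V^2$ vanish. Since $|X_S|\le M$,
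\[
\E V^2\le M^2\,\E\#\{S\in\cP:\tau_S\le1\}.
\]
A pivot near a member of $\cP$ is a pivot of an edge of $\mathcal E$, and each pivot is near at most $CM^2$ members of $\cP$. The last assertion of Lemma \ref{lem:pivot} completes the proof.
\end{proof}

Fix a smooth function $\kappa$ on $\R^2$ that equals one on $[-1,1]^2$ and is supported in $[-2,2]^2$. Let $\Pi$ be the orthogonal projection in $L^2$ of the torus onto the Fourier modes in $\cN_Q$.

\begin{lem}\label{lem:proj}
We have $\E|Y-\Pi Y|^2\le CR^{2-1/40}$.
\end{lem}

\begin{proof}
We choose $\xi=\zeta+\eta$ at random, independently of $a$. Let
\[
\zeta_y=\big(s+\theta(y_1-z_1)\big)\,\kappa\big((y-z)/R\big),
\]
with $s$ uniform on $[0,1]$ and $\theta$ uniform on $[0,1/R]$. Let $\eta_y$ be uniform on $[-\frac12,\frac12]$ for $y\in\Lambda^\circ\setminus Q$, and zero on $Q$. All these variables are independent.

The mean of $e^{2\pi i\,n\cdot\xi}$ vanishes unless $n$ is supported in $Q$ and $\sum_yn_y=0$. In that case its modulus is at most $R/(\pi|d(n)|)$. So the mean of $|e^{2\pi i\,n\cdot\xi}-1|^2$ is at least one for every $n\notin\cN_Q$. By Parseval's identity,
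\begin{equation}\label{eq:parseval}
\E|Y-\Pi Y|^2\le\E|Y(a+\xi)-Y(a)|^2,
\end{equation}
where the right side is also averaged over $\xi$.

The function $\xi$ is affine on $Q$, so $A\xi=0$ on $z+[-R+1,R-1]^2$. Let $e\in\mathcal E\cap T$. If $N_e\le R/8$, then $D_e$ lies in that square and $v_e=0$. In general $\|A\zeta\|_1\le C$ and $\|A\mathbf 1_{D_e}\|_2^2\le8N_e$. Since the $\eta_y$ are independent and centred, the mean of $|v_e|$ over $\xi$ is at most $C\sqrt{N_e}$. By Lemma \ref{lem:tails}(a), whose exponent exceeds $\frac12$,
\[
\E|v_e|\le C\,\E\big[\sqrt{N_e}\,;\,N_e>R/8\big]\le CR^{-1/20},
\]
uniformly in $L$. Lemma \ref{lem:stable} now bounds \eqref{eq:parseval} by $CM^4R^{2-1/20}\le CR^{2-1/40}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $r=\lfloor M^{1/50}\rfloor$. Choose at least $cR^2/r^2$ disjoint squares of $(r+1)\times(r+1)$ vertices in $z+[-R/4,R/4]^2$. By Lemma \ref{lem:tails}(b), each of them lies in a single pocket with probability at least $1-Cr^2M^{-1/20}\ge\frac12$, and that pocket belongs to $\cP$. By \eqref{eq:centred} the terms of $Y$ are orthogonal. Lemmas \ref{lem:cond} and \ref{lem:moments}(a) therefore give
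\[
\E Y^2=\E\sum_{S\in\cP}X_S^2\ge cR^2\log R .
\]

Let $\psi_y=(y_1-z_1)\kappa((y-z)/R)$ and $u=\partial_\psi F_*=X_\Lambda(\psi)$. For $S\subset Q'$, the difference $u-X_S$ is $\cG_S$-measurable. So \eqref{eq:centred} gives $\E[uY]=\E Y^2$. By Lemma \ref{lem:moments}(b), $\E u^2\le CR^2\log R$. Lemma \ref{lem:proj} then shows that, for large $R$,
\[
\E[Y\,\Pi u]=\E[uY]-\E[u(Y-\Pi Y)]\ge\E Y^2-CR^{2-1/80}\sqrt{\log R}\ge\tfrac12\E Y^2 .
\]
By the Cauchy--Schwarz inequality, $\E(\Pi u)^2\ge\frac14\E Y^2$. Finally, $F_*$ is Lipschitz and $n\cdot\psi=d(n)$ for $n\in\cN_Q$, so $\E(\Pi u)^2=4\pi^2\sigma_Q(F_*)$.
\end{proof}

\section{Comparison of free energies: proof of Theorem \ref{thm:compare}}\label{sec:compare}

We first show that $F$ and $F_*$ are uniformly close per site. Convexity and the rigidity of pockets then turn this into a bound on their gradients.

\begin{lem}\label{lem:sup}
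If $\lambda\ge4$, then $|F(a)-F_*(a)|\le CL^2/\lambda$ for all $a$.
\end{lem}

\begin{proof}
In the integral defining $F$, write $t=m+s$, with $m$ an integer vector and $s\in[-\frac12,\frac12)^{\Lambda^\circ}$. The $s_x$ are then independent symmetric random variables. If $g=\infty$ they vanish, and the terms containing $g$ below are to be omitted. Otherwise, the inequalities $8s_x^2\le1-\cos2\pi s_x\le2\pi^2s_x^2$ show that $e^{4\beta gs_x^2}$ has mean at most $C$. In particular $s_x^2$ has mean at most $C/(\beta g)$.

Keeping only the minimizing $m$ and using Jensen's inequality, we get $F\le F_*+CL^2/(\beta g)$.

Conversely, $H(s)\le4|s|^2$ implies $H(\phi+s)\ge(1-1/g)H(\phi)-4g|s|^2$. With $b=\beta(1-1/g)\ge1$, this gives
\[
e^{-\beta F}\le C^{L^2}\sum_me^{-bH(a+m)}\le C^{L^2}e^{-(b-1)F_*}\sum_me^{-H(a+m)} .
\]
The last sum is at most $C^{L^2}$, as one sees by keeping only the edges of a spanning tree. Since $0\le F_*\le L^2$, we obtain $F\ge F_*-CL^2(1/g+1/\beta)$.
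\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
As functions on $\R^{\Lambda^\circ}$, both $F-H$ and $F_*-H$ are concave. Thus
\begin{equation}\label{eq:semi}
F(a+\zeta)\le F(a)+\nabla F(a)\cdot\zeta+H(\zeta),
\end{equation}
and the same holds for $F_*$ wherever it is differentiable. Taking $\zeta=\pm\mathbf 1_{\{x\}}$ and using periodicity shows that all partial derivatives of $F$ and $F_*$ are bounded by $2$.

Let $w=\nabla F-\nabla F_*$, $\delta=\lambda^{-1/2}$ and $\zeta=-\delta w$. Then $|\nabla_e\zeta|\le8\delta\le\frac12$. By the identity in \eqref{eq:excess},
\[
F_*(a+\zeta)=F_*(a)+\nabla F_*(a)\cdot\zeta+H(\zeta)+\min_m\sum_eq_e(m),
\]
where
\[
q_e(m)=\tfrac12(\nabla_em)^2+\big(f(e)+\nabla_e\zeta\big)\nabla_em .
\]
Subtracting this from \eqref{eq:semi} and using Lemma \ref{lem:sup}, we obtain
\begin{equation}\label{eq:w}
\delta|w|^2\le CL^2/\lambda-\min_m\sum_eq_e(m).
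\end{equation}
Since $\nabla_em$ is an integer, $q_e(m)\ge-8\delta$ for every edge.

We now use pockets with $M=\lfloor\lambda^{1/5}\rfloor$. Call a pocket $S$ \emph{good} if $|f(e)|\le\frac12-8\delta(2M+1)$ for all $e\in T\cap E(S)$. For a good pocket,
\[
\sum_{e\in E(S)}q_e(m)\ge0\qquad\text{for all }m .
\]
This is clear if $m$ is constant on $S$. Otherwise some edge of $T\cap E(S)$ has $\nabla_em\ne0$ and contributes at least $16\delta M$, while each of the at most $2M$ other edges contributes at least $-8\delta$.

It follows that $-\min_m\sum_eq_e(m)$ is at most $8\delta$ times the number of edges that lie inside no good pocket. Given $T$, a pocket fails to be good with probability at most $CM^2\delta$. At most $CML$ edges are within distance $M$ of the boundary, and Lemma \ref{lem:tails}(b) applies to the others. So \eqref{eq:w} gives
\[
\E|w|^2\le CL^2\Big(\frac1{\lambda\delta}+M^{-1/20}+\frac ML+M^2\delta\Big)\le CL^2\lambda^{-1/100}.
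\]
The Poincar\'e inequality on the torus, $\Var(F-F_*)\le\E|w|^2$, completes the proof.
\end{proof}

\section{Summation over scales: proof of Theorem \ref{thm:main}}\label{sec:sum}

Let $R=\lfloor\lambda^{1/200}\rfloor$. Choose at least $cL^2/R^2$ disjoint squares $Q=z+[-R,R]^2$ with centres in $[L/4,3L/4]^2$. The sets $\cN_Q\setminus\{0\}$ are disjoint, and $|d(n)|\le R$ on them. So Theorems \ref{thm:local} and \ref{thm:compare} give, for large $\lambda$,
\begin{equation}\label{eq:total}
\sum_Q\sigma_Q(F)\ge\frac12\sum_Q\sigma_Q(F_*)-R^2\Var(F-F_*)\ge cL^2\log\lambda .
\end{equation}

Let $\ell$ be a power of two in $[2R,L/20]$. There are at least $c\log L$ such scales. Put
\[
\psi_{\ell,x}(y)=\frac{y_1-x_1}{\ell}\,\kappa\Big(\frac{y-x}\ell\Big).
\]
Let $I_\ell$ be the set of points $x$ within sup-distance $\ell/2$ of the centre of some square $Q$. For $x\in I_\ell$, the support of $\psi_{\ell,x}$ stays away from the boundary of $\Lambda$.

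If $x$ is within sup-distance $\ell/2$ of the centre of $Q$, then $\psi_{\ell,x}$ is affine on $Q$, and $n\cdot\psi_{\ell,x}=d(n)/\ell$ for $n\in\cN_Q$. Each $Q$ has at least $\ell^2$ such points $x$. By \eqref{eq:der}, Parseval's identity and \eqref{eq:total},
\begin{equation}\label{eq:scale}
\begin{aligned}
\sum_{x\in I_\ell}\E\big(A\psi_{\ell,x}\cdot\langle\phi\rangle\big)^2
&=4\pi^2\sum_{x\in I_\ell}\sum_n(n\cdot\psi_{\ell,x})^2|\widehat F(n)|^2\\
&\ge4\pi^2\sum_Q\sigma_Q(F)\ \ge\ cL^2\log\lambda .
\end{aligned}
\end{equation}

It remains to add the scales. For $x\in I_\ell$, the function $A\psi_{\ell,x}$ is a translate of $k_\ell=-\Delta\psi_{\ell,0}$, where $\Delta$ is the Laplacian of $\Z^2$. We have $\|\psi_{\ell,0}\|_1\le C\ell^2$ and $\|\Delta^2\psi_{\ell,0}\|_1\le C\ell^{-2}$. Hence the Fourier transform of $k_\ell$ on $[-\pi,\pi]^2$ satisfies
\[
|\widehat k_\ell(q)|\le C\min\big((\ell|q|)^2,(\ell|q|)^{-2}\big),
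\]
and so $\sum_\ell|\widehat k_\ell(q)|^2\le C$. By Plancherel's theorem,
\[
\sum_\ell\sum_{x\in I_\ell}(A\psi_{\ell,x}\cdot h)^2\le C\sum_yh_y^2
\]
for every finitely supported $h$ on $\Z^2$. Take $h=\langle\phi-\bar\phi\rangle$ on $\Lambda$ and $h=0$ elsewhere. Since $k_\ell$ sums to zero, $A\psi_{\ell,x}\cdot h=A\psi_{\ell,x}\cdot\langle\phi\rangle$. Jensen's inequality and \eqref{eq:scale} now give
\[
L^2\,W_L(\beta,g)\ge\E\sum_yh_y^2\ge cL^2\log\lambda\,\log L . \qed
\]

\section{High temperature}\label{sec:high}

We finish with the proof of Proposition \ref{prop:high}. Let $g=\infty$, and let $\Sigma(a)$ be the covariance matrix of $\phi$ given $a$. Garban and Sep\'ulveda \cite[Theorem 1.8]{GS} proved that there is $\beta_0>0$ such that
\[
\Sigma(a)\ge c\beta^{-1}A^{-1}
\]
as quadratic forms, for all $\beta<\beta_0$, all $L$ and \emph{every} $a$.

Averaged over $a$, the field $\phi$ has the even density $e^{-U}$ on $\R^{\Lambda^\circ}$, where
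\[
e^{-U(\phi)}=\frac{e^{-\beta H(\phi)}}{\sum_me^{-\beta H(\phi+m)}},
\qquad\text{that is,}\qquad
U(\phi)=\log\sum_me^{-\beta H(m)-\beta\,m\cdot A\phi}.
\]
Its Hessian is $\nabla^2U(\phi)=\beta^2A\,\Sigma(\phi)\,A\ge c\beta A$. By the Brascamp--Lieb inequality \cite{BL}, the covariance of the averaged law is at most $C\beta^{-1}A^{-1}$. Effective resistances in $\Lambda$ are at most $C\log L$, so
\[
W_L(\beta,\infty)=\frac1{2L^4}\sum_{x,y\in\Lambda}\E\big\langle(\phi_x-\phi_y)^2\big\rangle\le C\beta^{-1}\log L . \qed
\]

\end{document}
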